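# Sheaves on non-reduced planar curves: Drézet's conjecture and the irreducible components of all Hitchin fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a projective curve with planar singularities, possibly reducible and non-reduced. We show that every pure sheaf on $Y$ extends, after a finite base change, to any deformation of $Y$ with the maximal number of components. This settles Drézet's flatness conjecture for primitive multiple curves: it holds for the reduced moduli space and fails scheme-theoretically. We then divide the stack of pure sheaves on $Y$ into irreducible strata of explicit dimension. Finally, we list the irreducible components of every fibre of the $GL_n$ Hitchin fibration, in every degree, by explicit linear inequalities.

## 1. Introduction

We work over $\mathbb C$. A *planar curve* is a projective scheme $Y$ that is locally an effective divisor in a smooth surface. Write its cycle as $[Y]=\sum n_C\,C$, and put $n=\sum n_C$. A component $C$ is *multiple* if $n_C\ge2$. Primitive multiple curves are the case where $Y_{\rm red}$ is smooth and irreducible.

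Let $g(C)$ be the arithmetic genus of $C$. For $C\ne C'$, let $C\cdot C'$ be the length of $C\cap C'$. If $C$ is multiple, then $L_C=I_C/I_C^2$ is a line bundle on $C$, and we put $C^2=-\deg L_C$. These are the usual intersection numbers when $Y$ lies on a smooth surface.

A coherent sheaf $E$ is *pure* if it has no nonzero subsheaf of finite support. Its cycle $[E]$ records its lengths at the generic points of $Y$. Let $\mathfrak M(Y)$ be the stack of pure sheaves.

### Previous results

Consider a family of curves with $n$ smooth components degenerating to a primitive curve of multiplicity $n$. Drézet conjectured that the relative moduli space of semistable sheaves is flat [D1, §1.3]. He also conjectured that torsion-free sheaves extend to such families [D2, §1], and predicted that the ranks on the components are determined by the generic structure of the sheaf [D3, §1.3]. He proved extension results for quasi locally free sheaves when $n=2$ [D4].

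For ribbons ($Y=2C$ with $C$ smooth), Savarese and Viviani [SV] determined the strata and components of $\mathfrak M(Y)$, extending Chen–Kass [CK]. They left higher multiplicity to future work. Yuan [Y] proved dimension bounds for non-reduced curves on surfaces. Z. Chen [Ch, Theorem 9.3] recently proved irreducibility of the strata with locally free graded pieces on a multiple of an integral nodal spectral curve.

The components of Hitchin fibres were known at two extremes. For reduced spectral curves they are described by the theory of compactified Jacobians [OS, MRV, MMP]. For the zero fibre they were described by Bozec [Bo], following [La, BGGH]. I know of no earlier description for arbitrary spectral curves.

### New results

Let $\eta$ be the generic point of a component $C$, and let $z$ generate the maximal ideal of $\mathcal O_{Y,\eta}$. Put
$$\rho_{C,k}(E)=\operatorname{length}\big(\ker z^k/\ker z^{k-1}\text{ on }E_\eta\big),\qquad 1\le k\le n_C .$$
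These are the column heights of the Jordan diagram of $z$.

**Theorem A.** *Let $\mathcal Y\to\operatorname{Spec}\mathbb C[[t]]$ be flat and projective, with planar special fibre $Y$. Suppose that the geometric generic fibre has $n$ irreducible components, counted with multiplicity.*

1. *Every pure sheaf $E$ on $Y$ extends to a flat sheaf on $\mathcal Y$ after a finite base change. If the generic fibre is reduced, the ranks of the extension on its components can be taken to be the $\rho_{C,k}(E)$. No base change is needed if the components of $Y_{\rm red}$ are smooth and the generic components are defined over $\mathbb C((t))$.*
2. *If $\mathbf M$ is a relative moduli space of one-dimensional semistable sheaves on $\mathcal Y$, then $\mathbf M_{\rm red}$ is flat.*
3. *The scheme $\mathbf M$ need not be flat, even for two lines degenerating to a double line.*

Write $[Y]=C_1+\dots+C_n$, listing equal components consecutively. The *canonical flag* of a pure sheaf $E$ consists of the subsheaves $F_a$ killed by the ideals of the subcurves $C_1+\dots+C_a$. Each $G_a=F_a/F_{a-1}$ is a torsion-free sheaf on $C_a$. The *type* of $E$ is
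$$\tau=(r_a,\chi_a)_a=(\operatorname{rk}G_a,\chi(G_a))_a .$$
Let $\mathfrak M_\tau$ be the locus of sheaves of type $\tau$. Call $\tau\in(\mathbb Z_{\ge0}\times\mathbb Z)^n$ *admissible* if:

- $\chi_a=0$ whenever $r_a=0$;
- whenever $C_a=C_{a+1}$, either $r_a>r_{a+1}$, or $r_a=r_{a+1}$ and $\chi_{a+1}\le\chi_a+r_aC_a^2$.

**Theorem B.** *Let $Y$ be any planar curve.*

1. *The locus $\mathfrak M_\tau$ is nonempty if and only if $\tau$ is admissible. It is then irreducible, of dimension*
$$\sum_a r_a^2\,(g(C_a)-1)+\sum_{a<b}r_ar_b\,C_a\cdot C_b. \tag{1}$$
2. *Every irreducible component of $\mathfrak M(Y)$ is the closure of a unique $\mathfrak M_\tau$. If $C^2\le 2g(C)-2$ for every multiple component $C$, then every admissible $\tau$ gives a component.*

Now let $Y$ lie on a smooth quasi-projective surface $X$ with ample divisor $H$, and put $\beta=[Y]$. Let $\mathfrak M(\beta,\chi)$ be the reduced stack of pure sheaves on $X$ with cycle $\beta$ and Euler characteristic $\chi$. All these sheaves are $\mathcal O_Y$-modules. Stability refers to the slope $\chi(E)/(H\cdot[E])$.

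A *diagram* is a finite multiset of *columns* $(C_a,r_a,e_a)$. Here $C_a$ is a component of $Y$, $r_a$ is a positive integer, and
$$e_a\in\mathbb Z+\tfrac12\sum_{b\ne a}w_{ab},\qquad\text{where}\quad w_{ab}=\min(r_a,r_b)\,C_a\cdot C_b .$$
For a subset $S$ of the columns, put
$$\beta_S=\sum_{a\in S}r_aC_a,\qquad \chi_S=\sum_{a\in S}e_a-\tfrac12\sum_{a\in S,\ b\notin S}w_{ab}.$$
The *class* of the diagram is $(\beta,\chi)=(\sum r_aC_a,\sum e_a)$. The diagram is *semistable* if
$$\frac{\chi_S}{H\cdot\beta_S}\le\frac{\chi}{H\cdot\beta}\qquad\text{for every proper nonempty }S, \tag{2}$$
and *stable* if these inequalities are strict. Its *polygon* is the upper boundary of the convex hull of the points $(H\cdot\beta_S,\chi_S)$.

A type gives a diagram: discard the zero ranks and set
$$e_a=\chi_a+\tfrac12\sum_{b>a}w_{ab}-\tfrac12\sum_{b<a}w_{ab}. \tag{3}$$

**Theorem C.** *Suppose that $K_X\cdot C=0$ for every component $C$ of $Y$, and that $C^2\ge0$ for every multiple component.*

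1. *Formula (3) gives a bijection between the irreducible components of $\mathfrak M(\beta,\chi)$ and the diagrams of class $(\beta,\chi)$. Every component has dimension $\beta^2/2$.*
2. *The Harder–Narasimhan polygon of the general member of a component is the polygon of its diagram. In particular, the components of the semistable locus correspond to the semistable diagrams.*
3. *Suppose also that $K_X|_Y$ is trivial and that $C\cdot C'>0$ for all components $C,C'$, equal or not. Then the components of the stable locus correspond to the stable diagrams.*

Parts 1 and 2 apply to every Beauville–Mukai fibre on a K3 surface whose support has no multiple $(-2)$-curve. The whole theorem applies to Higgs bundles.

**Corollary D.** *Let $\Gamma$ be a smooth projective curve of genus $g\ge2$. Consider the coarse moduli space of semistable Higgs bundles of rank $R$ and degree $d$ on $\Gamma$. The irreducible components of the Hitchin fibre over any spectral curve $Y$ correspond to the stable diagrams of class $([Y],\,d+R(1-g))$. Here $e_a\in\mathbb Z$ and*
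$$w_{ab}=(2g-2)\min(r_a,r_b)\deg(C_a/\Gamma)\deg(C_b/\Gamma).$$

For example, if $Y=2C$ with $C$ integral and $d$ is odd, there are $g(C)$ components, however singular $C$ is. If $R=3$ and $3\nmid d$, the fibre over $2C+C'$ has $3(g-1)(2g-1)$ components.

When some multiple component has $C^2>2g(C)-2$, I do not determine which strata give components of $\mathfrak M(Y)$. For ribbons this is done in [SV].

### Inputs

Besides standard foundations, we use the following theorem. It is needed only when a component $C$ is singular.

**Rego's theorem** [Re]. *On an integral projective curve with planar singularities, every torsion-free sheaf, of any rank, is a flat limit of vector bundles.*

Stratification by kernel filtrations goes back to Laumon [La] and Drézet; see also [Bo, SV]. Lemma 2.1 is the classical theory of Richardson orbits for $GL_n$. An induction similar to that of §4 occurs in [Ch]. The dimension count in §5.5 follows Crawley-Boevey [CB].

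## 2. Regular flags and their deformations

### 2.1. Regular flags

Write $[Y]=C_1+\dots+C_n$, now in any order. A *flag* of a pure sheaf $E$ is a filtration $0=F_0\subset\dots\subset F_n=E$ in which each $G_a=F_a/F_{a-1}$ is a torsion-free $\mathcal O_{C_a}$-module, of rank $r_a\ge0$. The flag is *regular* if, for each $C$, the ranks $(r_a)_{C_a=C}$ are a permutation of the $\rho_{C,k}(E)$. The canonical flag is regular.

For a fixed $C$, let $\mathfrak p$ denote the block upper triangular matrices with block sizes $(r_a)_{C_a=C}$. Let $\mathfrak n\subset\mathfrak p$ consist of those with zero diagonal blocks.

**Lemma 2.1.**

1. *For each ordering of the pairs $(C,\rho_{C,k}(E))$, the sheaf $E$ has exactly one regular flag.*
2. *Given a regular flag, there is a finite set $\Sigma\subset Y$, meeting every component, with the following property. Each closed point $p\notin\Sigma$ is a smooth point of $Y_{\rm red}$, lying on one component $C$. There are generators $u$ of $E_p$ lifting bases of the $G_{a,p}$, a local equation $z$ of $C$, and a matrix $N\in\mathfrak n(\mathcal O_{Y,p})$ such that $u(z+N)=0$ and $\operatorname{ad}N(p):\mathfrak p\to\mathfrak n$ is surjective.*

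*Proof.* By saturation, flags of $E$ correspond to flags of its generic stalks. Write $\mathcal O_{Y,\eta}=k[z]/(z^{n_C})$ with $k$ a coefficient field, and
$$E_\eta=\bigoplus_j k[z]/(z^{\lambda_j}),\qquad \lambda_1\ge\lambda_2\ge\cdots .$$
To a set $S$ of columns of the Jordan diagram, attach the submodule whose $j$-th summand has length $\#\{a\in S:r_a\ge j\}$. The initial segments of the ordering then give a regular flag.

For any regular flag we have $z\in\mathfrak n(k)$. The centralizer $\mathfrak z$ of $z$ in $\operatorname{End}_k(E_\eta)$ has dimension $\sum_j\rho_{C,j}^2=\dim\mathfrak p-\dim\mathfrak n$. The map $\operatorname{ad}z:\mathfrak p\to\mathfrak n$ has kernel $\mathfrak z\cap\mathfrak p$. Counting dimensions shows that it is surjective and that $\mathfrak z\subset\mathfrak p$. Spreading out an adapted $k$-basis proves part 2.

Over $\bar k$, every conjugate of $z$ in $\mathfrak n$ therefore has an open orbit under the parabolic group. These conjugates thus form a single orbit. Hence two regular flags with the same ordering differ by an element of $\mathfrak z$. Since $\mathfrak z\subset\mathfrak p$, they are equal. ∎

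### 2.2. Local deformations

Put $B=\mathbb C[[t]]$. A *split deformation* of $Y$ is a flat projective deformation $\mathcal Y/B$, together with flat closed subschemes $\mathcal C_a$ with special fibres $C_a$, such that $[\mathcal Y]=\sum[\mathcal C_a]$. The trivial deformation is an example. A *flagged deformation* of $E$ is a deformation of the filtered sheaf whose graded pieces are $B$-flat $\mathcal O_{\mathcal C_a}$-modules.

Every finite set of closed points of $Y$ has arbitrarily small affine neighbourhoods $\mathcal U\subset\mathcal Y$ that embed in a smooth $B$-scheme $\operatorname{Spec}P$ of relative dimension two. Indeed, embed a neighbourhood in $\mathbb A^m_B$. Since $Y$ has embedding dimension at most two, $m-2$ general equations of this neighbourhood have independent relative differentials at the given points.

After shrinking, each $\mathcal C_a$ has an equation $f_a\in P$, and $\mathcal U$ has equation $\prod f_a$. Call this a *chart*, and write $U=\mathcal U\cap Y$.

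Suppose that $G_a$ has a flat deformation $\mathcal G_a$ on $\mathcal C_a$ near the finite set. At a point of $Y$ in its support, $\mathcal G_a$ has depth two over a regular local ring of dimension three. So, after shrinking, it is the cokernel of an injective square matrix $A_a$ over $P$. If $G_a$ is free, we may take $A_a=f_a\cdot\mathrm{Id}$.

By the horseshoe lemma, $E|_U$ is presented by a block upper triangular matrix with diagonal blocks $A_a\bmod t$. Lift its off-diagonal blocks *arbitrarily*, obtaining a matrix $A$ with diagonal blocks $A_a$. Then $\operatorname{coker}A$ is filtered with graded pieces $\mathcal G_a$. It is therefore flat and killed by $\prod f_a$. Thus it is a flagged deformation on $\mathcal U$.

### 2.3. Globalization

**Proposition 2.2.** *Suppose that the flag is regular and that $U\supset\Sigma$. For every matrix $A$ as above, there is a flagged deformation $\mathcal E$ on $\mathcal Y$ such that, for all $m$, the filtered sheaves $\mathcal E/t^m$ and $(\operatorname{coker}A)/t^m$ are isomorphic on $U$.*

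*Proof.* The set $Y\setminus U$ is finite. Choose a chart $\mathcal V$ containing it, disjoint from $\Sigma$, on which the $G_a$ are free. By §2.2 we have flagged deformations $\mathcal E^1=\operatorname{coker}A$ on $\mathcal U$ and $\mathcal E^2$ on $\mathcal V$. On the affine scheme $W=U\cap V$ we will construct compatible filtered isomorphisms
$$\phi_m:\mathcal E^1/t^m\to\mathcal E^2/t^m,\qquad\phi_1=\mathrm{id}.$$

If lifts of $\phi_m$ exist locally, they form a torsor under the coherent sheaf of filtered endomorphisms of $E|_W$. As $W$ is affine, it suffices to find a lift near each closed point $p\in W$.

Work modulo $t^{m+1}$, and take $u,z,N$ from Lemma 2.1. Only the indices $a$ with $p\in C_a$ matter. Lift $z$ and $N$ to $P_p/t$, with $z$ an equation of $C$. Multiply the $f_a$ by units so that $f_a\equiv z\pmod t$, and put $D=\operatorname{diag}(f_a\,\mathrm{Id}_{r_a})$.

Lift $u$ to adapted generators of $\mathcal E^1$. Lift their images under $\phi_m$ to adapted generators of $\mathcal E^2$. By flatness, the graded pieces are free on these generators. So $\mathcal E^i$ is presented by a matrix $D+N_i$ with $N_i\in\mathfrak n$.

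Flatness also gives $F_a\mathcal E^i\cap t^j\mathcal E^i=t^jF_a\mathcal E^i$. A triangular relation that holds modulo $t^j$ can therefore be corrected by an element of $t^j\mathfrak n$. Hence we may arrange that
$$N_1\equiv N\pmod t,\qquad N_2=N_1+t^mN',\qquad N'\in\mathfrak n(P_p/t).$$
By Lemma 2.1 and Nakayama's lemma, $N'=[\xi,N]$ for some $\xi\in\mathfrak p(P_p/t)$. Since $D$ is scalar modulo $t$,
$$(1+t^m\xi)(D+N_1)\equiv(D+N_2)(1+t^m\xi)\pmod{t^{m+1}}.$$
Thus $1+t^m\xi$ induces the required lift.

Gluing along the $\phi_m$ gives a formal flagged deformation. Grothendieck's existence theorem algebraizes it. ∎

Flagged sheaves on $Y$, with flat graded pieces in families, form an algebraic stack. For fixed numerical invariants it is locally closed in a relative flag Quot scheme over $\mathfrak M(Y)$.

If the $G_a$ are locally free, then $F_{a+1}/F_{a-1}$ has local presentations
$$\begin{pmatrix}f_a&v\\0&f_{a+1}\end{pmatrix}.$$
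Up to sign, $v$ is the map $G_{a+1}\to G_a/f_{a+1}G_a$ induced by multiplication by $f_{a+1}$. So its rank at a point of $C_a\cap C_{a+1}$ is intrinsic.

**Corollary 2.3.** *In the stack of flagged sheaves, every neighbourhood of a regular flag contains a flag whose graded pieces are all locally free. Given an index $a$ with $(C_a,r_a)\ne(C_{a+1},r_{a+1})$, we can also require that $v$ have maximal rank at every point of $C_a\cap C_{a+1}$.*

*Proof.* Both conditions are open. It suffices to achieve each on the generic fibre of a flagged deformation over the trivial family. For this, the relevant Fitting ideal or ideal of minors must contain a power $t^c$ near each closed point of $Y$. That can be tested modulo $t^{c+1}$, so Proposition 2.2 applies.

For the first condition, take the $\mathcal G_a$ given by Rego's theorem.

For the second, we may start from a regular flag with locally free pieces. Indeed, regularity is open: at each generic point it says that $z$ lies in the open orbit in $\mathfrak n$. Outside $\Sigma$ the block $v$ already has maximal rank, because $N(p)$ lies in that orbit. On $U$, replace $v$ by $v+tv_1$, where $v_1$ is a general constant matrix.

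If $C_a\neq C_{a+1}$, their intersection is finite, and the degenerate matrices have codimension at least one. If $C_a=C_{a+1}$, then $r_a\ne r_{a+1}$, and the degenerate matrices have codimension at least two. In both cases the degeneracy locus in $(C_a\cap C_{a+1}\cap U)\times\{t\ne0\}$ is finite for general $v_1$. It therefore misses the generic fibre. ∎

## 3. Proof of Theorem A

**Part 1.** After a finite base change, the generic components are defined over $\mathbb C((t))$. Let $\mathcal C_1,\dots,\mathcal C_n$ be their reduced closures, repeated according to multiplicity.

Their special fibres are nonzero effective cycles with sum $[Y]$, and $[Y]$ has total multiplicity $n$. So each special fibre has the cycle of a single component $C_a$. Being locally a divisor in a smooth surface, it equals $C_a$ as a scheme. Thus $\mathcal Y$ is a split deformation.

Give $E$ a regular flag. If $C_a$ is smooth, then $G_a$ is locally free, and we take $A_a=f_a\cdot\mathrm{Id}$.

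In general, vector bundles on $C_a$ extend to $\mathcal C_a$, since their obstructions lie in an $H^2$. By Rego's theorem, $G_a$ therefore lies in the closure of the generic fibre of the stack of sheaves on $\mathcal C_a/B$. So $G_a$ extends after a finite base change.

Proposition 2.2 now extends $E$, with graded pieces of rank $r_a$ on $\mathcal C_a$. This proves part 1.

**Part 2.** Each closed point of the special fibre of $\mathbf M$ is represented by a semistable sheaf. This sheaf extends by part 1, and semistability is open. Hence no irreducible component of $\mathbf M$ lies in the special fibre, so $\mathbf M_{\rm red}$ is flat.

**Part 3.** Take
$$\mathcal Y=\{y(y-tx)=0\}\subset\mathbb P^2\times\mathbb A^1 .$$
The semistable sheaves with Hilbert polynomial $m+1$ are the structure sheaves of lines, and $\mathbf M$ is the relative Hilbert scheme of lines. Substituting $y=ax+bz$ gives
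$$\mathbf M=\operatorname{Spec}\mathbb C[t,a,b]/\big(a^2-ta,\ b(2a-t),\ b^2\big).$$
This scheme is finite over $\mathbb A^1$. Its fibres have length $2$ for $t\neq0$ and length $3$ for $t=0$. So it is not flat at $t=0$. ∎

## 4. Proof of Theorem B

List equal components consecutively. When $C_a=C_{a+1}=C$, any flag has a multiplication map
$$\theta_a:L_C\otimes G_{a+1}\to G_a .$$
Looking at generic stalks shows that the flag is canonical if and only if all the $\theta_a$ are injective. In particular, the type of a sheaf is admissible.

Let $\mathfrak F_\tau$ be the open substack of flagged sheaves with invariants $\tau$ and with all $\theta_a$ fibrewise injective. The morphism $\mathfrak F_\tau\to\mathfrak M(Y)$ is representable, of finite type, and injective on geometric fibres. So its image $\mathfrak M_\tau$ is locally constructible and has the same dimension.

By Corollary 2.3, the open substack $\mathfrak F^\circ_\tau$ where all the $G_a$ are locally free is dense. For part 1 it remains to show that, for admissible $\tau$, this substack is nonempty and irreducible of dimension (1).

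**Lemma 4.1.** *Let $V$ be a vector bundle on an integral planar curve $C$. Fix $r,\chi$ with either $r>\operatorname{rk}V$, or $r=\operatorname{rk}V>0$ and $\chi\ge\chi(V)$. Consider the stack of pairs $(G,\theta)$, where $G$ is a vector bundle with invariants $(r,\chi)$ and $\theta:V\to G$ is injective. It is nonempty and irreducible, of dimension*
$$r^2(g(C)-1)+\chi(V^\vee\otimes G).$$
*When $V$ varies in a family, this stack is smooth over the base.*

*Proof.* Deformations of the pair are governed by the complex $\mathcal End\,G\to\mathcal Hom(V,G)$, in degrees $0$ and $1$. Its cokernel has finite support, so its $\mathbb H^2$ vanishes. This gives smoothness and the dimension. Examples are given by direct sums, or by modifications of $V$ at smooth points.

Suppose that $r=\operatorname{rk}V$. Dualizing identifies the stack with the scheme of locally free subsheaves of $V^\vee$ of a fixed finite colength. The locus where the quotient is supported at smooth points is irreducible, being open in a Quot scheme of finite length quotients of a vector bundle on the normalization.

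This locus is also dense. On an affine open set containing the singular points and the support of the quotient, represent the subsheaf by a square matrix $M$. The part of $\operatorname{coker}(M+t\cdot\mathrm{Id})$ that is finite over $\mathbb C[[t]]$ is a flat deformation of the quotient. Its generic fibre avoids each singular point $p$, since $\det(M(p)+t)\ne0$.

If $r>\operatorname{rk}V$, put $V'=V\oplus\mathcal O(-m)^{r-\operatorname{rk}V}$. For $m\gg0$, any two given injections from $V$ extend to injections from $V'$. So any two points lie in the image of an irreducible scheme, which proves irreducibility. ∎

**Proof of part 1.** We use induction on $n$, starting from the empty curve. Put $C=C_1$, $r=r_1$ and $Y''=C_2+\dots+C_n$. Let $\tau''$ be $\tau$ with its first entry removed. If $r=0$, then $\mathfrak F^\circ_\tau=\mathfrak F^\circ_{\tau''}$, so assume $r>0$. The ideal $I$ of $C$ in $Y$ is an invertible $\mathcal O_{Y''}$-module.

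Let $E''$ be a family in $\mathfrak F^\circ_{\tau''}$ over an affine scheme $T$. Put $V=L_C\otimes G_2$ if $C_2=C$, and $V=0$ otherwise. Multiplication $(I\otimes E'')/V\to E''$ is injective on each fibre, since it is generically injective and its source is pure. We obtain an exact sequence of $T$-flat sheaves, compatible with base change:
$$0\to V\to I\otimes E''\to E''\to Q\to0,\qquad Q=E''|_{C_T}. \tag{4}$$
In particular $V=\mathcal Tor_1^{Y_T}(E'',\mathcal O_{C_T})$.

For a vector bundle $G$ on $C_T$, change of rings gives an exact sequence
$$0\to\operatorname{Ext}^1_{C_T}(Q,G)\to\operatorname{Ext}^1_{Y_T}(E'',G)\to\operatorname{Hom}(V,G)\to\operatorname{Ext}^2_{C_T}(Q,G).$$
The map to $\operatorname{Hom}(V,G)$ sends an extension to its multiplication map $\theta_1$. We also have $\operatorname{Hom}(E'',G)=\operatorname{Hom}(Q,G)$.

The curve $C$ is Gorenstein, so duality gives
$$R\operatorname{Hom}_{C_T}(Q,G)\simeq R\Gamma(Q\otimes G^\vee\otimes\omega_C)^\vee[-1].$$
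This complex is perfect of amplitude $[0,1]$, so the $\operatorname{Ext}^2$ vanishes. Hence the extensions with a given $\theta_1$ form a torsor under a vector bundle stack of rank $\chi(Q\otimes G^\vee\otimes\omega_C)$.

Together with Lemma 4.1, this shows that $\mathfrak F^\circ_\tau\to\mathfrak F^\circ_{\tau''}$ is smooth and surjective with irreducible fibres. So $\mathfrak F^\circ_\tau$ is nonempty and irreducible. By Serre duality, the relative dimension is
$$r^2(g(C)-1)+\chi(Q\otimes G^\vee\otimes\omega_C)-\chi(V\otimes G^\vee\otimes\omega_C).$$
By (4), the sheaves $Q$ and $V$ have the same rank on $C$, and
$$\chi(Q)-\chi(V)=\chi(E'')-\chi(I\otimes E'')=\sum_{b\ge2}r_b\,C\cdot C_b .$$
The relative dimension is therefore $r^2(g(C)-1)+r\sum_{b\ge2}r_b\,C\cdot C_b$. This proves (1).

**Proof of part 2.** The generic point of a component lies in exactly one stratum. Since that stratum is irreducible, its closure is the component.

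Put $\kappa_C=2g(C)-2-C^2$. For a non-multiple component of an abstract $Y$, choose $C^2$ arbitrarily. With $\beta=\sum r_aC_a$, formula (1) becomes
$$\dim\mathfrak M_\tau=\tfrac12\beta^2+\tfrac12\sum_C\kappa_C\sum_k\rho_{C,k}^2. \tag{5}$$

Suppose that $\mathfrak M_\tau\subset\overline{\mathfrak M_\sigma}$ with $\sigma\ne\tau$. Then $\dim\mathfrak M_\tau<\dim\mathfrak M_\sigma$.

The cycle $\beta$ is constant in flat families. The partial sums
$$\rho_{C,1}+\dots+\rho_{C,k}=\operatorname{length}E_\eta/z^kE_\eta$$
are upper semicontinuous. So the partition $\rho_C(\tau)$ dominates $\rho_C(\sigma)$, and by convexity $\sum_k\rho_{C,k}(\tau)^2\ge\sum_k\rho_{C,k}(\sigma)^2$. Equality holds if $n_C=1$.

If $\kappa_C\ge0$ for all multiple $C$, then (5) gives $\dim\mathfrak M_\tau\ge\dim\mathfrak M_\sigma$, a contradiction. ∎

## 5. Proof of Theorem C

By adjunction, $\kappa_C=K_X\cdot C=0$. If two consecutive columns have the same $(C,r)$, then
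$$e_a-e_{a+1}=\chi_a-\chi_{a+1}+rC^2 .$$
So admissibility says that the columns on each $C$ are sorted by decreasing $r$, and then by decreasing $e$. Every diagram can be sorted in exactly one such way. Part 1 follows from Theorem B and (5).

For part 2, we first show that the Harder–Narasimhan (HN) polygon lies on or above the polygon of the diagram. We then prove equality when the HN polygon has a large gap in its slopes. A finite count gives equality in the remaining cases. The hypotheses pass to subcycles of $\beta$, so we may use induction on $\beta$.

### 5.1. Standard subsheaves

Call a subsheaf *standard* if it is a step of a regular flag. Call a set $S$ of columns *initial* if, among the columns with any given $(C,r)$, it contains an initial segment for the canonical order.

**Lemma 5.1.** *Let $E$ be general in a component of $\mathfrak M(\beta,\chi)$. The classes $([F],\chi(F))$ of its standard subsheaves are the pairs $(\beta_S,\chi_S)$ with $S$ initial.*

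*Proof.* By generic flatness and the uniqueness in Lemma 2.1, there is a nonempty open substack $\mathfrak U\subset\mathfrak M(\beta,\chi)$, contained in the stratum, on which the numerical invariants of all regular flags are constant.

Label the nonzero steps of each regular flag by the columns, keeping columns with the same $(C,r)$ in their canonical order. Apply (3) to this ordering and its graded pieces. We claim that the resulting numbers $e_a$ do not depend on the ordering. Summing (3) over an initial segment then proves the lemma.

It suffices to exchange adjacent columns $(C,r)\ne(C',r')$. Let $0\to G\to T\to G'\to0$ be the corresponding subquotient, and put $w=\min(r,r')\,C\cdot C'$. By Corollary 2.3 we may compute at a point of $\mathfrak U$ where $G$ and $G'$ are locally free and $v$ has maximal rank everywhere. The subsheaf $\widetilde G'\subset T$ of the exchanged flag is then as follows.

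- If $C\ne C'$, it is the subsheaf killed by $I_{C'}$. It is isomorphic to the kernel of $v$ on $G'$, and the image of $v$ has length $w$.
- If $C=C'$ and $r>r'$, it is the subbundle $L_C\otimes G'\subset G$.
- If $C=C'$ and $r<r'$, it is the kernel of the surjection $T\to G'\to L_C^{-1}\otimes G$.

In each case this gives a flag with the exchanged ranks, which is the regular one by uniqueness. In each case $\chi(\widetilde G')=\chi(G')-w$, and hence $\chi(T/\widetilde G')=\chi(G)+w$. These changes cancel the changes of sign in (3), proving the claim. ∎

Replacing any $S$ by the initial set with the same pairs $(C,r)$ preserves $\beta_S$ and does not decrease $\chi_S$. So the polygon of the diagram is the upper hull of the points given by the standard subsheaves. A subsheaf that realizes a vertex of the HN polygon is the corresponding HN step. We conclude:

$(*)$ *For general $E$, the polygon of the diagram lies on or below the HN polygon. They are equal if and only if every HN step of $E$ is standard.*

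For a class $\gamma=(\beta,\chi)$, let $n_{\rm geo}(\gamma)$ be the number of components of the semistable locus. Let $n_{\rm num}(\gamma)$ be the number of semistable diagrams. The latter is finite: there are finitely many choices of the $(C_a,r_a)$, inequality (2) bounds each $e_a$ above, and $\sum e_a$ is fixed. By $(*)$,
$$n_{\rm geo}(\gamma)\le n_{\rm num}(\gamma)<\infty. \tag{6}$$

### 5.2. Two Harder–Narasimhan counts

An *HN type* is a sequence of classes $\gamma_j=(\beta_j,\chi_j)$ with sum $\gamma$ and strictly decreasing slopes.

**Sheaves.** Suppose that all HN slopes of $E'$ exceed all HN slopes of $E''$. Tensoring by $K_X$ preserves slopes and semistability, so
$$\operatorname{Ext}^2_X(E'',E')=\operatorname{Hom}(E',E''\otimes K_X)^\vee=0 .$$
Over the stack of such pairs, the extensions therefore form a vector bundle stack. Its rank is $-\chi(E'',E')=[E']\cdot[E'']$.

Consequently, the stack of sheaves of HN type $(\gamma_j)$ is an iterated vector bundle stack over $\prod_j\mathfrak M^{ss}(\gamma_j)$. It has pure dimension
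$$\sum_j\beta_j^2/2+\sum_{i<j}\beta_i\cdot\beta_j=\beta^2/2 .$$
So each of its components is dense in a component of $\mathfrak M(\gamma)$. This proves
$$\#\{\text{components with generic HN type }(\gamma_j)\}=\prod_j n_{\rm geo}(\gamma_j). \tag{7}$$

The same description shows the following. If $E$ is general in a component and $E'$ is an HN step, then $E'$ and $E/E'$ are general in components of their own stacks, and $E$ is a general extension of them.

**Diagrams.** For disjoint sets of columns, write $w(S,T)=\sum_{a\in S,\,b\in T}w_{ab}$. Our hypothesis on multiple components gives $w_{ab}\ge0$ for $a\ne b$. Hence $\chi_S$ is supermodular:
$$\chi_{S\cup T}+\chi_{S\cap T}-\chi_S-\chi_T=w(S\setminus T,\,T\setminus S)\ge0. \tag{8}$$

For $S\subset S'$, define the *subquotient diagram* on $S'\setminus S$ by
$$e'_a=e_a+\tfrac12w(a,S)-\tfrac12w(a,(S')^c). \tag{9}$$
It satisfies the integrality condition, and its function of subsets is $T\mapsto\chi_{S\cup T}-\chi_S$.

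By (8), the nonempty sets of maximal slope are closed under union. The usual HN argument therefore gives a unique chain of subsets whose subquotients are semistable with strictly decreasing slopes. This chain traces the polygon of the diagram.

Conversely, take a sequence of semistable diagrams with strictly decreasing slopes. Solving (9) for the $e_a$ gives a unique diagram on the disjoint union of their columns having these subquotients. Thus
$$\#\{\text{diagrams with HN type }(\gamma_j)\}=\prod_j n_{\rm num}(\gamma_j). \tag{10}$$

### 5.3. Large gaps

Choose $c>0$ such that $cH$ is very ample on $Y$.

**Lemma 5.2.** *Let $E',E''$ be pure sheaves with $[E']+[E'']=\beta$. Suppose that every HN slope of $E'$ exceeds every HN slope of $E''$ by more than $c$. Let $0\to E'\to E\to E''\to0$ be a general extension on $X$. Then any regular flags of $E'$ and $E''$ concatenate to a regular flag of $E$.*

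*Proof.* Put $\mathcal X=\mathcal Ext^1_X(E'',E')$. Pure sheaves have projective dimension at most one on $X$. So $\operatorname{Ext}^1(E'',E')\to H^0(\mathcal X)$ is surjective, and
$$H^1(\mathcal X(-cH))=\operatorname{Ext}^2(E'',E'(-cH))=\operatorname{Hom}(E',E''(cH+K_X))^\vee=0 .$$
By Castelnuovo–Mumford regularity, the global extension classes generate $\mathcal X$.

Let $\eta$ be a generic point of $Y$, and let $z$ be a uniformizer of $\mathcal O=\mathcal O_{X,\eta}$. Write
$$E'_\eta=\bigoplus_i\mathcal O/z^{\lambda'_i},\qquad E''_\eta=\bigoplus_j\mathcal O/z^{\lambda''_j},$$
with weakly decreasing positive exponents. Let $u_i$ be the generators of $E'_\eta$, and let $g_j\in E_\eta$ lift those of $E''_\eta$. The extension is given by relations
$$z^{\lambda''_j}g_j=\sum_i v_{ij}u_i .$$
The reductions modulo $z$ of the matrices $v$ of global classes span all matrices over the residue field. They form a complex vector space, so they are Zariski dense. For a general class, all leading principal minors of $v$ are therefore units.

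Invertible lower triangular row operations on $v$ come from automorphisms of $E'_\eta$. For $j<k$, replacing $g_k$ by $g_k+\alpha z^{\lambda''_j-\lambda''_k}g_j$ adds $\alpha$ times column $j$ to column $k$. Gaussian elimination thus reduces $v$ to $(\delta_{ij})$.

Padding the partitions with zeros, we get
$$E_\eta\cong\bigoplus_j\mathcal O/z^{\lambda'_j+\lambda''_j}.$$
The columns of the partition $\lambda'+\lambda''$ are those of $\lambda'$ together with those of $\lambda''$. This is the assertion. ∎

### 5.4. Proof of part 2

Assume part 2 for all proper subcycles of $\beta$. Let $\mathcal P$ be the set of HN types with sum $\gamma$ whose consecutive slopes differ by at most $c$. This set is finite.

Identify components with diagrams by part 1. Let $T_{\rm geo}$ be the set of components whose generic HN type lies in $\mathcal P$. Let $T_{\rm num}$ be the set of components whose diagram has HN type in $\mathcal P$.

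Take a component outside $T_{\rm geo}$. Cut the HN filtration of its general member $E$ at a gap larger than $c$, obtaining $E'$ and $E''$. By §5.2, the induction hypothesis and $(*)$, the HN steps of $E'$ and $E''$ are standard. By Lemma 5.2, so are those of $E$. Hence the two polygons agree for this component.

In particular, $T_{\rm num}\subset T_{\rm geo}$. On the other hand, (6), (7) and (10) give
$$|T_{\rm geo}|=\sum_{\mathcal P}\prod_j n_{\rm geo}(\gamma_j)\ \le\ \sum_{\mathcal P}\prod_j n_{\rm num}(\gamma_j)=|T_{\rm num}|<\infty .$$
So $T_{\rm geo}=T_{\rm num}$, and the two sums agree term by term.

On this finite set, each polygon therefore occurs equally often as a generic HN polygon and as the polygon of a diagram. The total areas under the two families of polygons are thus equal. By $(*)$, the two polygons agree for each component. ∎

### 5.5. Proof of part 3

We first show that the general member of a semistable component has pairwise non-isomorphic Jordan–Hölder factors.

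Let $E$ be semistable, with distinct stable factors $E_i$ of cycles $\beta_i$. By part 1, $E_i$ moves in a coarse moduli space of dimension $p_i=\beta_i^2/2+1$. Our hypothesis gives $p_i>1$.

Put $Q_1=E$. While $Q_s\ne0$, choose $i(s)$ with $m_s=\hom(E_{i(s)},Q_s)>0$, and put
$$Q_{s+1}=Q_s/E_{i(s)}^{\oplus m_s}.$$
Let $s^+$ be the next index with $i(s^+)=i(s)$, and put $m_{s^+}=0$ if there is none. Dividing by the other stable factors is injective on $\operatorname{Hom}(E_{i(s)},-)$. Since $K_X|_Y$ is trivial,
$$\operatorname{ext}^2(Q_{s+1},E_{i(s)})=\hom(E_{i(s)},Q_{s+1})\le m_{s^+}.$$

Thus step $s$ contributes at most $m_s\beta_{i(s)}\cdot[Q_{s+1}]+m_sm_{s^+}-m_s^2$ to the stack dimension. The last term accounts for $GL_{m_s}$. Summing, the sheaves with given discrete data form a locus of dimension at most
$$\frac{\beta^2}2+\sum_i\Big(p_i-p_iM_i+\sum_{i(s)=i}m_sm_{s^+}\Big),\qquad M_i=\sum_{i(s)=i}m_s^2 .$$
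We have $\sum_{i(s)=i}m_sm_{s^+}\le M_i-1$. So the $i$-th bracket is at most $(p_i-1)(1-M_i)$, which is negative unless $M_i=1$. As components have dimension $\beta^2/2$, the claim follows.

Let $n^s_{\rm geo}$ and $n^s_{\rm num}$ count stable components and stable diagrams. By Lemma 5.1, $n^s_{\rm geo}\le n^s_{\rm num}$.

For pairwise non-isomorphic stable factors of the same slope, the relevant $\operatorname{Ext}^2$ groups vanish. Their Jordan–Hölder filtrations therefore form iterated vector bundle stacks over open subsets of products of stable loci. Hence
$$n_{\rm geo}(\gamma)\le\sum\prod_j n^s_{\rm geo}(\gamma_j), \tag{11}$$
where the finite sum runs over the sequences of classes of equal slope with sum $\gamma$.

All the $w_{ab}$ are now positive. By (8), the subsets of a semistable diagram that give equality in (2) are totally ordered by inclusion. So there is a unique chain whose subquotients are stable of that slope. Conversely, (9) assembles any sequence of stable diagrams of equal slope into a diagram, which is semistable by (8). Therefore
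$$n_{\rm num}(\gamma)=\sum\prod_j n^s_{\rm num}(\gamma_j). \tag{12}$$

The left sides of (11) and (12) are equal by part 2. So the right sides agree term by term. The sequence with one term gives $n^s_{\rm geo}(\gamma)=n^s_{\rm num}(\gamma)$. Every stable component has a stable diagram, so this proves part 3. ∎

### 5.6. Proof of Corollary D

Take $X=T^*\Gamma$, with $H$ the pullback of a point. Then $K_X$ is trivial, and
$$C\cdot C'=(2g-2)\deg(C/\Gamma)\deg(C'/\Gamma)\ge2 .$$
By the spectral correspondence [Si], Higgs bundles with spectral curve $Y$ are the pure sheaves with cycle $\beta=[Y]$, and the notions of stability agree. Theorem C(3) gives the components of the stable locus of the fibre.

It remains to see that this locus is dense in the coarse fibre. It is standard that the coarse moduli space is irreducible of dimension $\beta^2+2$, and that the Hitchin base has dimension $\beta^2/2+1$. So every component of a fibre has dimension at least $\beta^2/2+1$.

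By Theorem C(1), polystable sheaves with $l\ge2$ stable summands of cycles $\beta_i$ form a locus of dimension at most
$$\sum_i(\beta_i^2/2+1)=\beta^2/2+l-\sum_{i<j}\beta_i\cdot\beta_j<\beta^2/2+1 .$$
So every component of the fibre meets the stable locus. ∎
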